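\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{FACT}[THM]{Fact}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLAIM}{Claim}
\newtheorem{QUE}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\numberwithin{equation}{section}

\title{On partitions of tournaments with asymptotically optimal connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every strongly $K$-connected tournament with at least $20K$ vertices can be partitioned into $t$ subtournaments, the $i$-th of which is strongly $k_i$-connected, whenever $K\ge\sum_i(k_i+Ck_i^{11/12})$, where $C$ is an absolute constant. As $K\ge\sum_ik_i$ is necessary, this gives the asymptotic threshold in a partition problem of Thomassen. The threshold was previously known up to a large constant factor, by a theorem of Gir\~ao and Letzter.

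The result holds for semicomplete digraphs, and we also prove a version in which the sizes of the parts are prescribed and each part inherits its proportional share of the connectivity. Some condition on the number of vertices is needed: without it, the threshold for two parts is larger by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Partitioning tournaments into highly connected subtournaments}
A \emph{$(k_1,\dots,k_t)$-partition} of a digraph $D$ is a partition $V_1,\dots,V_t$ of $V(D)$ such that $D[V_i]$ is strongly $k_i$-connected for each $i\in[t]$.

Hajnal~\cite{Haj} and Thomassen~\cite{Tho} showed that a graph of sufficiently high connectivity splits into two $k$-connected parts. In 1982, Thomassen (see~\cite{Reid}) raised the corresponding problem for tournaments. Let $f(k_1,\dots,k_t)$ be the least $K$ such that every strongly $K$-connected tournament has a $(k_1,\dots,k_t)$-partition, and define $g(k_1,\dots,k_t)$ in the same way with finitely many exceptions allowed. The second convention is the one used in the questions of Bollob\'as and Song on partitions into cycles (see~\cite{KK,KOT}).

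There is a simple lower bound. Take transitive tournaments $X,Y,S$ with $|X|,|Y|\ge|S|$, and add all arcs from $X$ to $Y$, from $Y$ to $S$ and from $S$ to $X$. The result is strongly $|S|$-connected. Deleting $S$ leaves a transitive tournament, so each strongly $k$-connected subtournament has at least $k$ vertices in $S$. Hence $f\ge g\ge k_1+\dots+k_t$.

Chen, Gould and Li~\cite{CGL} proved that this bound is the truth when all $k_i=1$: strong $t$-connectivity suffices for tournaments with at least $8t$ vertices. For larger $k_i$, even the finiteness of $f(2,2)$ was unknown until K\"uhn, Osthus and Townsend~\cite{KOT} proved $f(k,\dots,k)=O(k^7t^4)$ and conjectured a bound of $O(kt)$. Kang and Kim~\cite{KK} obtained $O(k^4t)$. Gir\~ao and Letzter~\cite{GL} then proved the conjectured bound $ckt$, remarking that $c=10^{100}$ probably suffices.

Our main theorem shows that the simple lower bound is asymptotically correct. As in the theorem of Chen, Gould and Li, the order only has to be linear in the connectivity.

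\begin{THM}\label{thm:main}
There is a constant $C$ such that the following holds for all $t,k_1,\dots,k_t,K\in\mathbb N$ with
\[
K\ge\sum_{i\in[t]}\big(k_i+Ck_i^{11/12}\big).
\]
Every strongly $K$-connected semicomplete digraph with at least $20K$ vertices has a $(k_1,\dots,k_t)$-partition.
\end{THM}

A strongly $10K$-connected tournament has more than $20K$ vertices. Thus, after increasing $C$, we obtain the following.

\begin{COR}\label{cor:main}
For all $t,k_1,\dots,k_t\in\mathbb N$,
\[
\sum_{i\in[t]}k_i\le g(k_1,\dots,k_t)\le\sum_{i\in[t]}\big(k_i+Ck_i^{11/12}\big)
\quad\text{and}\quad
f(k_1,\dots,k_t)\le10\sum_{i\in[t]}\big(k_i+Ck_i^{11/12}\big).
\]
\end{COR}

In particular, $g(k,\dots,k)=(1+o(1))kt$ as $k\to\infty$, uniformly in $t$. The bound on $f$ also gives a new proof of the theorem of Gir\~ao and Letzter. The next proposition shows that $f$ and $g$ have different asymptotics, so the condition on the order in Theorem~\ref{thm:main} cannot be dropped.

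\begin{PROP}\label{prop:example}
There is $c>0$ such that $f(k,k)\ge(2+c)k$ for all sufficiently large $k$.
\end{PROP}

We have not optimized the exponent $11/12$ or the constant $20$, and we leave the following open.

\begin{QUE}
What is the order of magnitude of $g(k,k)-2k$? Does $f(k,k)/k$ converge, and if so, to what?
\end{QUE}

\subsection{Partitions with prescribed sizes}
The partition theorems of~\cite{KK,KOT} also control the sizes of the parts; see also Qi, Yan and Zhou~\cite{QYZ}. We show that, up to an error term, a part containing a given fraction of the vertices can be given the same fraction of the connectivity. For minimum out-degree and two equal parts, a result of this kind is due to Alon, Bang-Jensen and Bessy~\cite{ABB}.

\begin{THM}\label{thm:sizes}
There is a constant $C$ such that the following holds. Let $K,a_1,\dots,a_t,k_1,\dots,k_t\in\mathbb N$ and $n=\sum_{i\in[t]}a_i\ge20K$. Put $x_i=a_iK/n$ and $x=\max_ix_i$, and suppose that $k_i\le x_i-Cx^{11/12}$ for each $i\in[t]$. Then every strongly $K$-connected $n$-vertex semicomplete digraph has a $(k_1,\dots,k_t)$-partition $V_1,\dots,V_t$ with $|V_i|=a_i$ for each $i\in[t]$.
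\end{THM}

For example, connectivity $(1+o(1))kt$ gives $t$ strongly $k$-connected parts whose sizes differ by at most one. Unlike the theorem of Kang and Kim, Theorem~\ref{thm:sizes} does not prescribe vertices, and its error term depends on the largest part.

Both theorems are derived from Lemma~\ref{lem:main}, which splits a digraph into two parts with almost no loss of connectivity. The earlier proofs assemble the parts from linkage structures, introduced by K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}. We instead group the vertices into small sets that respect the essential arcs across all small cuts, and colour these sets at random.

Several ingredients have known precedents. Joining vertices of extreme degree by minimal paths comes from~\cite{KLOP,KOT}. Degree orderings were used to locate separations by Pilipczuk~\cite{Pil}. Lemma~\ref{lem:cont} is a fingerprint argument in the style of Kleitman and Winston~\cite{KW}. The uncrossing in Claim~\ref{cl:prune} is modelled on Mader's study of minimally connected digraphs~\cite{Mad}. Lemma~\ref{lem:extend} adapts an extension argument of Thomassen~\cite{Tho}.

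\section{Preliminaries and Tools}

\subsection{Basic terminology}
Digraphs have no loops or parallel arcs, but may have cycles of length two. A digraph is \emph{semicomplete} if every two vertices are joined by at least one arc. Paths are directed, and \emph{disjoint} means vertex-disjoint. A vertex $u$ \emph{dominates} $v$ if $uv$ is an arc. For $R\subseteq V(D)$, let $N^+_D(R)$ be the set of vertices outside $R$ with an in-neighbour in $R$, and let $N_D^+[R]:=R\cup N_D^+(R)$. We define $N^-_D(R)$ and $N^-_D[R]$ analogously. Floors and ceilings are omitted where they are immaterial.

A \emph{cut} of $D$ is a partition $(R,S,L)$ of $V(D)$ with $R,L\ne\emptyset$, and its \emph{order} is $|S|$. An arc \emph{crosses} the cut if it goes from $R$ to $L$. The cut is \emph{$d$-sparse} if every vertex is incident with at most $d$ crossing arcs, and it is a \emph{separation} if no arc crosses it. Thus $D$ is \emph{strongly $k$-connected} exactly when it has more than $k$ vertices and no separation of order less than $k$.

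A \emph{degree ordering} of a semicomplete digraph lists its vertices by non-decreasing out-degree in some spanning tournament. Reversing the list gives a degree ordering of the digraph with all arcs reversed. The phrase ``by symmetry'' refers to this reversal.

\subsection{Some lemmas}
The following facts are standard consequences of the definition and of Menger's theorem (see~\cite{BG}).

\begin{FACT}\label{fact:conn}
Let $D$ be strongly $k$-connected.
\begin{enumerate}[label=\rm(\roman*)]
\item If $R\ne\emptyset$ and $|V(D)\setminus R|\ge k$, then $|N_D^+(R)|,|N_D^-(R)|\ge k$.
\item There are $k$ disjoint paths from any set of size at least $k$ to any other, and $k$ internally disjoint paths from any vertex to any other.
\item Adding a new vertex with at least $k$ in-neighbours and at least $k$ out-neighbours preserves strong $k$-connectivity.
\end{enumerate}
\end{FACT}

For $s\in\mathbb N$, a tournament has fewer than $2s$ vertices of out-degree less than $s$. We also use two concentration inequalities. By \emph{Chernoff's bound}, a binomial variable with mean $\mu$ lies outside $[\mu/2,2\mu]$ with probability at most $2e^{-\mu/8}$. By \emph{Hoeffding's inequality}, a sum of independent variables $X_j\in[0,c_j]$, where $c_j\le c$ and $\sum_j c_j\le M$, deviates from its mean by at least $\lambda$ in a given direction with probability at most $\exp(-2\lambda^2/(cM))$.

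The first lemma says that sparse cuts almost respect a degree ordering.

\begin{LEM}\label{lem:order}
Let $v_1,\dots,v_n$ be a degree ordering of a semicomplete digraph, let $(R,S,L)$ be a $d$-sparse cut, and let $s\in\mathbb N$ satisfy $s\ge|S|+2d$. If $v_i\in L$ and $v_j\in R$, then $j<i+5s$.
\end{LEM}
\begin{proof}
Let $T$ be the tournament defining the ordering. Assume $i<j$, and let $I:=\{v_i,\dots,v_j\}$. Every $y\in L\cap I$ satisfies $d_T^+(y)\le d_T^+(v_j)<|R|+|S|+d$, and dominates at least $|R|-d$ vertices of $R$ in $T$. So $y$ has out-degree less than $s$ in $T[L]$, which gives $|L\cap I|<2s$. By symmetry $|R\cap I|<2s$, and hence $|I|<5s$.
\end{proof}

The next lemma captures the separations of all induced subdigraphs by a small family of cuts.

\begin{LEM}\label{lem:cont}
Let $K,d\in\mathbb N$ and let $D$ be an $n$-vertex semicomplete digraph. There is a family $\cC$ of at most $(n+1)^{2\log_2n+2K/d+4}$ cuts of $D$ satisfying the following.
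\begin{enumerate}[label=\rm(\roman*)]
\item Each cut in $\cC$ is $d$-sparse or has order at least $K$.
\item If $Y,X$ are disjoint nonempty sets with no arc from $Y$ to $X$, then $Y\subseteq R$ and $X\subseteq L$ for some $(R,S,L)\in\cC$.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $Y,X$ be as in (ii). Repeatedly choosing a vertex that dominates at least half of the other remaining vertices of $Y$, we find $Y_0\subseteq Y$ with $|Y_0|\le\log_2n+1$ and $Y\subseteq N^+[Y_0]$. Similarly, we find $X_0\subseteq X$ with $|X_0|\le\log_2n+1$ and $X\subseteq N^-[X_0]$. For $Y_1\subseteq Y$ and $X_1\subseteq X$, put
\[
R:=N^+[Y_0]\setminus N^-[X_0\cup X_1],\qquad L:=N^-[X_0]\setminus N^+[Y_0\cup Y_1],\qquad S:=V(D)\setminus(R\cup L).
\]
This is always a cut with $Y\subseteq R$ and $X\subseteq L$.

Start with $Y_1=X_1=\emptyset$. While $|S|<K$ and some vertex of $Y\cup X$ is incident with more than $d$ crossing arcs, add such a vertex to $Y_1$ or $X_1$, as appropriate. Each step increases $|S|$ by more than $d$, so there are at most $K/d+1$ steps.

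If we stop with $|S|\ge K$, keep the cut. Otherwise, simultaneously move to $S$ all vertices incident with more than $d$ crossing arcs. None of them lies in $Y\cup X$, and the resulting cut is $d$-sparse. In both cases the final cut is determined by $(Y_0,X_0,Y_1,X_1)$, which gives the bound on $|\cC|$.
\end{proof}

We use the following lemma to reduce the number of vertices.

\begin{LEM}\label{lem:remove}
Let $D$ be a strongly $K$-connected semicomplete digraph with at least $2K$ vertices. There are a set $Y$ with $|Y|\le90K^2$ and $K$ disjoint paths with ends in $Y$ satisfying the following.
\begin{enumerate}[label=\rm(\roman*)]
\item If $(p_1,\dots,p_m)$ is one of the paths and $j\ge i+2$, then $p_j$ dominates $p_i$.
\item If $x\notin Y$ lies on none of the paths, then $D-x$ is strongly $K$-connected.
\item If $x\notin Y$ lies on one of the paths, with predecessor $x^-$ and successor $x^+$, then $D-x$ together with the arc $x^-x^+$ is strongly $K$-connected.
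\end{enumerate}
\end{LEM}
\begin{proof}
Let $B$ and $A$ be the first and last $K$ vertices of a degree ordering. Take $K$ disjoint paths from $B$ to $A$ of minimum total length. Minimality gives (i). Let $Y$ consist of
\begin{itemize}
\item the vertices of $A\cup B$;
\item the out-neighbours of each of the first $6K$ vertices that has out-degree at most $7K$ in $D$;
\item the in-neighbours of each of the last $6K$ vertices that has in-degree at most $7K$ in $D$.
\end{itemize}
Then $|Y|\le2K+84K^2$.

Suppose that the digraph in (ii) or (iii) has a separation $(R,S,L)$ with $|S|<K$. This digraph still has $K$ disjoint paths from $B$ to $A$, so $L$ meets $B$ or $R$ meets $A$. By symmetry, assume the former. As $(R,S\cup\{x\},L)$ is a separation of $D$, Lemma~\ref{lem:order} shows that $R$ lies among the first $6K$ vertices. Hence each vertex of $R$ has out-degree at most $7K$ in $D$. Since $x\notin Y$, there is no arc from $R$ to $x$. Thus $(R,S,L\cup\{x\})$ is a separation of $D$ of order less than $K$, a contradiction.
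\end{proof}

\begin{LEM}\label{lem:extend}
Let $W_1,W_2,U$ partition the vertices of a digraph $D$, where $D[W_i]$ is strongly $k_i$-connected for $i\in[2]$. Suppose that
\begin{enumerate}[label=\rm(\roman*)]
\item each $u\in U$ has at least $k_i$ in-neighbours in $W_i$ for both $i$, or has at least $k_i$ out-neighbours in $W_i$ for both $i$;
\item each nonempty $R\subseteq U$ satisfies $|N_D^+(R)|,|N_D^-(R)|\ge k_1+k_2-1$.
\end{enumerate}
Then $D$ has a $(k_1,k_2)$-partition $V_1,V_2$ with $W_i\subseteq V_i$ for $i\in[2]$.
\end{LEM}
\begin{proof}
Choose disjoint sets $V_i\supseteq W_i$ inducing strongly $k_i$-connected digraphs, with $|V_1\cup V_2|$ maximum. Suppose that the set $U'$ of remaining vertices is nonempty. Then $D[V_1\cup U']$ has a separation $(R,S,L)$ with $|S|<k_1$. The set $V_1\setminus S$ induces a strongly connected digraph, so it lies in $R$ or in $L$. By symmetry, assume it lies in $L$. Then $R\subseteq U'$, and each vertex of $R$ has fewer than $k_1$ out-neighbours in $V_1$. By (i), it has at least $k_2$ in-neighbours in $V_2$.

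By maximality, $D[V_2\cup R]$ has a separation $(R',S',L')$ with $|S'|<k_2$. If $V_2\setminus S'\subseteq R'$, then a vertex of $L'\subseteq R$ has fewer than $k_2$ in-neighbours in $V_2$, which is impossible. So $V_2\setminus S'\subseteq L'$ and $R'\subseteq R$. But then $N_D^+(R')\subseteq S\cup S'$, contradicting (ii).
\end{proof}

We can now state the main lemma, whose proof occupies Section~\ref{sec:main}.

\begin{LEM}\label{lem:main}
There is a constant $C_0$ such that the following holds. Let $K,k_1,k_2,a_1,a_2\in\mathbb N$ and $n=a_1+a_2\ge20K$, and suppose that
\[
a_i\ge\big(k_i+C_0K^{11/12}\big)\frac nK\qquad\text{for }i\in[2].
\]
Then every strongly $K$-connected $n$-vertex semicomplete digraph has a $(k_1,k_2)$-partition $V_1,V_2$ with $|V_i|=a_i$ for $i\in[2]$.
\end{LEM}

\subsection{An example}
In the following construction, the two parts are forced to respect several matchings whose union is an expander.

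\begin{proof}[Proof of Proposition~\ref{prop:example}]
Fix a small $\beta>0$, let $k$ be large, and put $m:=\lfloor k/(7/2-\beta)\rfloor$. The constants implicit in $O(\cdot)$ are absolute. There are an absolute constant $\alpha>0$ and permutations $\pi,\pi'$ of $[m]$ such that
\begin{equation}\label{eq:exp}
|\pi(X)\triangle X|+|\pi'(X)\triangle X|\ge\alpha m\qquad\text{whenever }m/3\le|X|\le2m/3.
\end{equation}
Indeed, for small $\alpha$, at most $2^{m/10}$ sets are within Hamming distance $\alpha m$ of a given set. So for two random permutations, the expected number of sets of size $j$ violating \eqref{eq:exp} is at most $2^{m/5}/\binom mj\le2^{-m/2}$.

Let $P$ be the tournament on $\mathbb Z_7$ with $i\to j$ when $j-i\in\{1,2,4\}$. Any two of its vertices have exactly one common in-neighbour. Its skew-adjacency matrix $M$ satisfies $M\mathbf 1=0$ and $M^2=\mathbf 1\mathbf 1^{\mathsf T}-7I$.

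Replace each vertex $i$ by a tournament on a set $Q_i$ of size $2m$, in which all in- and out-degrees are $(1+o(1))m$ and there are arcs in both directions between any two disjoint sets of size at least $\sqrt m$. A random tournament has these properties. Fix distinct vertices $z_i^1,\dots,z_i^m\in Q_i$. For each of the eight pairs
\[
(i,j)\in\{(5,4),(4,3),(3,2),(2,1),(1,0),(1,6),(0,5),(6,5)\}
\]
we have $j\to i$ in $P$, and we reverse $m$ arcs to obtain a matching from $Q_i$ to $Q_j$. For the first six pairs the matching is $\{z_i^xz_j^x:x\in[m]\}$. For the last two it is $\{z_0^xz_5^{\pi(x)}:x\in[m]\}$ and $\{z_6^xz_5^{\pi'(x)}:x\in[m]\}$. Call the resulting tournament $T$. Every element of $\mathbb Z_7$ occurs both as a first and as a second coordinate of a pair. Moreover, each pair is the only one with its first coordinate, or the only one with its second coordinate.

We first show that every separation $(R,S,L)$ of $T$ has order at least $(7-o(1))m$. If $\min\{|R|,|L|\}\le7\sqrt m$, this follows from the degrees. Otherwise, let $I_R$ and $I_L$ be the sets of $i$ for which $Q_i$ has at least $\sqrt m$ vertices in $R$ and in $L$, respectively. These sets are nonempty and disjoint, and every element of $I_L$ dominates every element of $I_R$ in $P$. If $|I_R|+|I_L|\le3$, then $|S|\ge(8-o(1))m$. If not, then $\{|I_R|,|I_L|\}=\{1,3\}$, and one of the eight pairs lies in $I_R\times I_L$. All but $o(m)$ arcs of its matching have an end in $S$. In addition, $S$ contains all but $o(m)$ vertices of the three sets $Q_i$ with $i\notin I_R\cup I_L$. This gives the required bound.

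Now suppose that $T$ has a $(k,k)$-partition into a red and a blue class. Each class has minimum in- and out-degree at least $k$, so its size is between $2k$ and $14m-2k$. Hence, within its class, the in- and out-degree of each vertex differ by at most $4\beta m$. Let $r_i$ be the number of red vertices in $Q_i$, and let $\mathbf r=(r_i)$. Sum these degree differences over the vertices of $Q_i$ with the majority colour. The arcs inside $Q_i$ cancel and only $O(m)$ arcs were reversed, so $|(M\mathbf r)_i|=O(\beta m)$. Applying $M$ again and using $\sum_i r_i=7m+O(\beta m)$ gives $r_i=m+O(\beta m)$ for all $i$.

Consider a pair $(i,j)$ that is the only one with first coordinate $i$. From the red class, delete the vertices in the three sets $Q_{i'}$ with $i\to i'$ in $P$, and the heads of the arcs of the matching that have two red ends. Then no arc leaves $Q_i$, while red vertices remain both inside and outside $Q_i$. So the matching has at least $k-3m-O(\beta m)=m/2-O(\beta m)$ arcs with two red ends. The same holds for blue, and by a symmetric argument for the pairs with a unique second coordinate.

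Thus in each matching all but $O(\beta m)$ arcs are monochromatic, and $X:=\{x:z_1^x\text{ is red}\}$ has size $m/2+O(\beta m)$. By the first six matchings, each set $\{x:z_i^x\text{ is red}\}$ differs from $X$ in $O(\beta m)$ elements. By the last two, so do $\pi(X)$ and $\pi'(X)$. For small $\beta$ this contradicts \eqref{eq:exp}. Hence $f(k,k)\ge(7-o(1))m\ge(2+\beta/2)k$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:main}

\noindent{\bf Outline of the proof.}
Suppose that we keep each vertex independently with probability $p$. A cut of order $K$ retains about $pK$ vertices of its middle set, as desired. But a cut crossed only by a matching of size $K$ retains only about $p^2K$ crossing arcs; the same loss occurs in undirected graphs~\cite{CGK}. To avoid it, we partition the vertices into small \emph{atoms}, so that the arcs needed across each cut lie inside atoms, and give each atom a single random colour. There are three difficulties.
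\begin{itemize}
\item A union bound over the cuts of Lemma~\ref{lem:cont} requires a bound on $n$. In {\bf Step 1} we replace long paths by single arcs to obtain a digraph with at most $K^4$ vertices.
\item Different cuts may need different matchings, and their union could be an expander, as in Proposition~\ref{prop:example}. In {\bf Step 2} we show that one arc per vertex serves all cuts at one end of the degree ordering. As there are at least $20K$ vertices, the two ends are far apart. In {\bf Step 3} this yields a graph that is almost a forest, which we break into atoms.
\item The random colouring in {\bf Step 4} leaves some vertices uncoloured. We distribute them in {\bf Step 5} to obtain the exact sizes.
\end{itemize}

Let $D$ be a digraph as in the lemma, and put $V:=V(D)$ and $\eps:=K^{-1/12}$. The hypothesis implies $K^{1/12}\ge2C_0$. So by choosing $C_0\ge100$ large, we may assume that $K$ is sufficiently large. Asymptotic notation refers to $K\to\infty$.

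\medskip
\noindent{\bf Step 1. Reducing the number of vertices.}

\begin{CLAIM}\label{cl:reduce}
There are a strongly $K$-connected semicomplete digraph $D^*$ on a set $V^*\subseteq V$ with $20K\le|V^*|\le K^4$, and a family $\cN$ of at most $2K$ subsets of $V^*$ of size $K$, satisfying the following.
\begin{enumerate}[label=\rm(D\arabic*)]
\item\label{D1} For each arc $uv$ of $D^*$ there is a path $P_{uv}$ in $D$ from $u$ to $v$. The interiors of these paths are pairwise disjoint and avoid $V^*$.
\item\label{D2} In $D$, each interior vertex of these paths dominates all vertices of some member of $\cN$, and is dominated by all vertices of some member of $\cN$.
\item\label{D3} Call $v\in V$ \emph{good} if, in $D$, it has at least $K$ in-neighbours and at least $K$ out-neighbours in $V^*$. All but at most $6n/K^{3/2}$ vertices are good, and all are good if $n\le K^4$.
\end{enumerate}
\end{CLAIM}
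\begin{proof}
If $n\le K^4$, take $D^*=D$ and $\cN=\emptyset$. So assume $n>K^4$. At most $5n/K^{3/2}$ vertices have in- or out-degree less than $n/K^{3/2}$. Select each vertex independently with probability $K^3/(2n)$. By Chernoff's bound and Markov's inequality, we obtain a set $Q$ with $20K\le|Q|\le K^3$ such that all but at most $6n/K^{3/2}$ vertices have $K$ in-neighbours and $K$ out-neighbours in $Q$.

Let $D_1$ be a minimal strongly $K$-connected induced subdigraph of $D$ containing $Q$, and apply Lemma~\ref{lem:remove} to it. By minimality, each vertex of $D_1$ lies in $Q\cup Y$ or on one of the $K$ paths. Let $Q'$ consist of $Q\cup Y$ and the first $K+1$ and last $K+1$ vertices of each path, so that $|Q'|\le2K^3$. For each path with at least $K$ vertices, put into $\cN$ the set of its first $K$ vertices and the set of its last $K$ vertices. By Lemma~\ref{lem:remove}(i), every vertex of $D_1-Q'$ has the property in \ref{D2}.

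Start with $D_1$, with each arc representing itself. While the current digraph has more than $K^4$ vertices, apply Lemma~\ref{lem:remove} to it, choose a vertex $x$ outside $Q'$ and outside the new set $Y$, and perform the operation in (ii) or (iii). If a new arc $x^-x^+$ is created, represent it by the concatenation of the paths representing $x^-x$ and $xx^+$. Those two arcs disappear, so the interiors of the representing paths remain disjoint, and they consist of deleted vertices of $D_1-Q'$. The final digraph contains $Q'$ and has the required properties.
\end{proof}

\noindent{\bf Step 2. Keeping one essential arc at each vertex.}
Fix a degree ordering of $D^*$. Let $B$ and $Z^+$ be the sets of its first $2K$ and first $7K$ vertices. Let $A$ and $Z^-$ be the sets of its last $2K$ and last $7K$ vertices. Put $K':=(1-\eps)K$ and $d:=\eps^6K=\sqrt K$.

Let $\cC$ be the family given by Lemma~\ref{lem:cont} for $D^*$. Then
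\begin{equation}\label{eq:C}
|\cC|\le\exp(K^{7/12}).
\end{equation}
Let $\cC_0$ consist of the cuts in $\cC$ of order less than $K-2\eps K$. These cuts are $d$-sparse.

\begin{CLAIM}\label{cl:prune}
Let $H$ be a spanning subdigraph of $D^*$ with $K'$ disjoint paths from $B$ to $A$. There are sets $F^+,G^+$ of arcs of $D^*$ with tails in $Z^+$ satisfying the following, where $H'$ is obtained from $H$ by deleting all arcs with tail in $Z^+$ and then adding $F^+\cup G^+$.
\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} $H'$ has $K'$ disjoint paths from $B$ to $A$.
\item\label{P2} $|N^+_{H'}(R)|\ge K'$ for each $R\subseteq Z^+$ with $|R|\ge\eps K$.
\item\label{P3} Each vertex is the tail of at most one arc of $F^+$.
\item\label{P4} Each cut in $\cC_0$ is crossed by at most $\eps K$ arcs of $G^+$.
\end{enumerate}
\end{CLAIM}
\begin{proof}
Put $\rho:=\eps^2K/60$ and $h:=\eps^{-3}\ln^2K$. Let
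\[
\cR:=\{R\subseteq V^*\setminus A:|R\cap Z^+|\ge\rho\}.
\]
Call a digraph $J$ on $V^*$ \emph{robust} if $|N_J^+(R)|\ge K'$ for all $R\in\cR$.

Initially, let $J$ consist of $H$, all arcs of $D^*$ with tail in $Z^+$, and an \emph{auxiliary} arc from every vertex of $V^*\setminus Z^+$ to every vertex of $B$. Then $J$ is robust. Indeed, for $R\subseteq Z^+$ we use Fact~\ref{fact:conn}(i). For any other $R\in\cR$ we have $B\subseteq N_J^+[R]$ and $A\cap R=\emptyset$, so each of the $K'$ given paths meets $N_J^+(R)$.

For each $u\in Z^+$, choose $h$ arcs of $D^*$ with tail $u$, uniformly and independently at random. Let $G_0$ be the set of chosen arcs. The probability that there are $\rho$ vertices of $Z^+$ whose chosen arcs have at most $(1-\eps/2)K$ distinct heads in total is at most
\[
K^{8K}(1-\eps/2)^{\rho h}\le\exp\big(8K\ln K-K\ln^2K/120\big)=o(1).
\]
We abandon the construction if this happens. Otherwise, every digraph $J'$ on $V^*$ containing $G_0$ and the auxiliary arcs satisfies
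\begin{equation}\label{eq:gap}
R\in\cR\ \text{ and }\ |N_{J'}^+(R)|\le K'\quad\Longrightarrow\quad|R\cap Z^+|\ge\eps K/2.
\end{equation}
For $R\subseteq Z^+$, this holds because $|N^+_{J'}[R]|>(1-\eps/2)K$. For other $R$, it holds because $B\subseteq N^+_{J'}[R]$.

Start with $F^+=\emptyset$ and $G^+=G_0$. We process the vertices $u\in Z^+$ one at a time, changing only arcs with tail $u$ and keeping $J$ robust. Let $J'$ be obtained from the current $J$ by deleting all arcs with tail $u$ that are not in $G_0$. Write $\overline R:=N^+_{J'}[R]$ and $\partial(R):=|N^+_{J'}(R)|$.

Call $R\in\cR$ \emph{deficient} if $\partial(R)<K'$. A deficient set $R$ contains $u$, and $R\setminus\{u\}\in\cR$ by \eqref{eq:gap}. Since $N_J^+(R\setminus\{u\})\subseteq N^+_{J'}(R)\cup\{u\}$ and $J$ is robust, it follows that
\begin{equation}\label{eq:def}
\partial(R)\ge K'-1\qquad\text{for all }R\in\cR.
\end{equation}

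Let $R_1,\dots,R_m$ be the inclusion-maximal deficient sets. For $i\ne j$, the set $R_i\cup R_j\in\cR$ is not deficient, and so
\begin{equation}\label{eq:sub}
\partial(R_i\cap R_j)\le|\overline{R_i}\cap\overline{R_j}|-|R_i\cap R_j|=\partial(R_i)+\partial(R_j)-\partial(R_i\cup R_j)\le K'-2.
\end{equation}
By \eqref{eq:def}, we get $R_i\cap R_j\notin\cR$, that is, $|R_i\cap R_j\cap Z^+|<\rho$. Moreover, $R_i\cap R_j\subseteq Z^+$. Otherwise $B\subseteq\overline{R_i}\cap\overline{R_j}$, and \eqref{eq:sub} would put at least $K$ vertices of $B$ in $R_i\cap R_j$. Therefore
\begin{equation}\label{eq:int}
|R_i\cap R_j|<\rho\qquad\text{and}\qquad|\overline{R_i}\cap\overline{R_j}|<K'+\rho.
\end{equation}
This implies $m<28/\eps$. Indeed, by \eqref{eq:gap} and \eqref{eq:int}, any $28/\eps$ of the sets $R_i$ would cover at least $14K-\frac12(28/\eps)^2\rho>7K$ vertices of $Z^+$.

Let $X_i$ be the set of out-neighbours of $u$ in $D^*$ that lie outside $\overline{R_i}$. It is nonempty because $J$ is robust. At most one $X_i$ has size less than $\eps K/4$: two such indices would give $|\overline{R_i}\cap\overline{R_j}|\ge K-\eps K/2$, contradicting \eqref{eq:int}.

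For each $i\in[m]$, add to $J'$ an arc from $u$ to $X_i$. If $|X_i|\ge\eps K/4$, choose it uniformly at random and put it in $G^+$. Otherwise, choose it arbitrarily and put it in $F^+$. Every deficient set $R$ lies in some $R_i$, so $\overline R\subseteq\overline{R_i}$ and $R$ gains an out-neighbour. By \eqref{eq:def}, the new digraph is robust, and we take it as the next $J$.

At the end, $J$ consists of $H'$ and the auxiliary arcs. Properties \ref{P2} and \ref{P3} are immediate. Suppose that a set $S$ with $|S|<K'$ meets all paths from $B$ to $A$ in $J$. The set $R$ of vertices reachable from $B\setminus S$ in $J-S$ lies in $\cR$ and has $N_J^+(R)\subseteq S$, a contradiction. So by Menger's theorem, $J$ has $K'$ disjoint paths from $B$ to $A$. We may assume that they meet $B$ only in their first vertices. Then they use no auxiliary arc, which proves \ref{P1}.

Finally, fix a cut in $\cC_0$. We made at most $7K(h+28/\eps)\le14Kh$ random choices. Given the earlier choices, each one is uniform among at least $\eps K/4$ arcs with a common tail, of which at most $d$ cross the cut. So it crosses with conditional probability at most $4\eps^5$. The probability that at least $\eps K$ of the choices cross is therefore at most
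\[
\binom{14Kh}{\eps K}(4\eps^5)^{\eps K}\le(56e\,h\eps^4)^{\eps K}\le2^{-\eps K}.
\]
By \eqref{eq:C}, with probability $1-o(1)$ the construction is not abandoned and \ref{P4} holds.
\end{proof}

\noindent{\bf Step 3. Construction of the atoms.}
Apply Claim~\ref{cl:prune} with $H=D^*$ to obtain $F^+,G^+$ and a digraph $H_1$. Then apply its symmetric version to $H_1$. This replaces the arcs with head in $Z^-$ by sets $F^-,G^-$ and gives a digraph $H_2$.

Fix $K'$ disjoint paths from $B$ to $A$ in $H_2$. For each such path $P$, let $P^+$ be its initial segment ending at its first vertex in $Z^-$, and let $P^-$ be its final segment starting at its last vertex in $Z^+$. Let $F^0$ be the set of arcs on these segments with tail outside $Z^+$ and head outside $Z^-$. Put $F:=F^+\cup F^-\cup F^0$. By the construction of $H_2$, every arc on these segments lies in $F\cup G^+\cup G^-$.

\begin{CLAIM}\label{cl:F}
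The following hold.
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} Each component of the undirected graph underlying $F$ contains at most one cycle.
\item\label{F2} Each $(R,S,L)\in\cC_0$ is crossed by at least $K-3\eps K-|S|$ disjoint arcs of $F$.
\end{enumerate}
\end{CLAIM}
\begin{proof}
Assign each arc of $F^+$ to its tail and each arc of $F^-$ to its head. Assign an arc of $F^0$ to its tail if it lies on some $P^+$, and to its head otherwise. By the definition of the segments, arcs of $F^0$ are assigned to vertices outside $Z^+\cup Z^-$. No vertex receives two of them, because each $P^+$ is an initial segment. With \ref{P3}, every vertex receives at most one arc. So no component has more edges than vertices, which proves \ref{F1}.

For \ref{F2}, note that Lemma~\ref{lem:order} applies to $(R,S,L)$ with $s=K$. Suppose first that $L$ meets $B$. Then $R\subseteq Z^+$. A vertex of $R$ has at least $K$ out-neighbours in $D^*$, so $|R|\ge K-|S|-d\ge\eps K$. By \ref{P2} and \ref{P4}, at least $K'-|S|-\eps K$ vertices of $L$ are heads of crossing arcs in $F^+$. Choose one such arc for each of them. By \ref{P3}, these arcs are disjoint. The case where $R$ meets $A$ is symmetric.

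So assume that $B\cap L=A\cap R=\emptyset$. Since $|V^*|\ge20K$, Lemma~\ref{lem:order} shows that $R\cap Z^-=\emptyset$ or $L\cap Z^+=\emptyset$. Consider one of the at least $K'-|S|$ paths $P$ that avoid $S$. If $R\cap Z^-=\emptyset$, then $P^+$ starts in $R$ and ends in $L$. If $L\cap Z^+=\emptyset$, then $P^-$ does. In either case, $P$ contains a crossing arc in $F\cup G^+\cup G^-$. By \ref{P4}, at most $2\eps K$ of these arcs lie in $G^+\cup G^-$.
\end{proof}

\begin{CLAIM}\label{cl:atoms}
There is a partition of $V^*$ into sets of size at most $\eps^{-3}$, called \emph{atoms}, such that each cut $(R,S,L)\in\cC$ has a \emph{barrier}. This is a family of between $K-33\eps K$ and $K$ pairwise disjoint members, each of which is a vertex of $S$ or a crossing arc with both ends in the same atom.
\end{CLAIM}
\begin{proof}
For a cut outside $\cC_0$, take $K-2\eps K$ vertices of $S$. For a cut in $\cC_0$, start with $S$ and $\max\{0,K-3\eps K-|S|\}$ arcs given by \ref{F2}. We will delete arcs from $F$ and let the atoms be the components of what remains.

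Call the $14K$ vertices of $Z^+\cup Z^-$ \emph{marked}. In each component with more than $1/\eps$ marked vertices, select a vertex on its cycle, if it has one. By \ref{F1}, removing the selected vertices turns these components into forests. Root each of their trees. Repeatedly select a deepest vertex whose subtree has more than $1/\eps$ marked vertices, and set that subtree aside. Each of the two stages selects at most $14\eps K$ vertices.

Delete all arcs of $F$ incident with a selected vertex. Each of our families loses at most $28\eps K$ members. Each component now has at most $1/\eps$ marked vertices, apart from isolated selected ones. Hence it has at most $1/\eps$ arcs of $F^+\cup F^-$.

Next, delete each remaining arc independently with probability $\eps$. By Hoeffding's inequality and \eqref{eq:C}, with probability $1-o(1)$ no family loses more than $2\eps K$ further members. Let $\ell:=\eps^{-1}\ln^2K$. As $F^0$ is a union of disjoint paths, the probability that some subpath of $F^0$ with $\ell$ arcs survives is at most $K^4(1-\eps)^\ell=o(1)$.

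Fix an outcome avoiding both failures. Each component consists of at most $1/\eps+1$ paths with at most $\ell$ vertices each, joined by arcs of $F^+\cup F^-$. So it has at most $\eps^{-3}$ vertices.
\end{proof}

\noindent{\bf Step 4. Colouring the atoms.}
Give each $u\in V^*$ a weight $w(u)$, equal to one plus the total number of interior vertices on the paths $P_{uv}$ starting at $u$. By \ref{D1}, the total weight is at most $n$. Call an atom \emph{heavy} if its weight exceeds $\eps^3n$. The heavy atoms contain at most $\eps^{-6}\le\eps K$ vertices in total.

Let $p_i:=a_i/n-10\eps$, so that $p_1+p_2<1$ and $p_iK\ge k_i+90\eps K$. Independently, put each atom that is not heavy into $W_1$ with probability $p_1$, into $W_2$ with probability $p_2$, and into neither set otherwise.

Let $\mathcal X$ be a barrier or a set of $K$ vertices of $V^*$. The expected number of members of $\mathcal X$ contained in $W_i$ is at least $p_i(K-34\eps K)\ge k_i+\eps K$. Each atom contains at most $\eps^{-3}$ members, so Hoeffding's inequality gives
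\begin{equation}\label{eq:tail}
\mathbb P\big[\text{at most $k_i$ members of $\mathcal X$ are contained in $W_i$}\big]\le\exp(-2\eps^5K)=\exp(-2K^{7/12}).
\end{equation}

Call $v\in V$ \emph{flexible} if, for both $i\in[2]$, it has at least $k_i$ in-neighbours and at least $k_i$ out-neighbours in $W_i$ in the digraph $D$. By \eqref{eq:tail}, a good vertex fails to be flexible with probability at most $4\exp(-2K^{7/12})$. With probability $1-o(1)$, the following hold for both $i\in[2]$.
\begin{enumerate}[label=\rm(W\arabic*)]
\item\label{W1} $|W_i|>k_i$, and $W_i$ contains more than $k_i$ members of every barrier.
\item\label{W2} The weight of $W_i$ is at most $(p_i+\eps)n=a_i-9\eps n$.
\item\label{W3} Every interior vertex of a path $P_{uv}$ is flexible.
\item\label{W4} All but at most $7n/K^{3/2}$ vertices are flexible, and all are flexible if $n\le K^4$.
\end{enumerate}
Indeed, \ref{W1} follows from \eqref{eq:C} and \eqref{eq:tail}. By Hoeffding's inequality, \ref{W2} fails with probability at most $\exp(-2/\eps)$. Property \ref{W3} follows from \ref{D2} and \eqref{eq:tail} applied to the members of $\cN$. Property \ref{W4} follows from \ref{D3} and Markov's inequality.

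Fix such an outcome. Let $W_i'$ consist of $W_i$ and the interiors of all paths $P_{uv}$ with $u,v\in W_i$. The sets $W_1',W_2'$ are disjoint, and $|W_i'|\le a_i-9\eps n$ by \ref{W2}.

\begin{CLAIM}\label{cl:core}
$D[W_i']$ is strongly $k_i$-connected for $i\in[2]$.
\end{CLAIM}
\begin{proof}
Let $(Y,S_0,X)$ be a separation of $D^*[W_i]$. By Lemma~\ref{lem:cont}, there is $(R,S,L)\in\cC$ with $Y\subseteq R$ and $X\subseteq L$. Consider a member of its barrier that is contained in $W_i$. If it is a vertex of $S$, then it lies in $S_0$. If it is a crossing arc, then it has an end in $S_0$, since otherwise it would go from $Y$ to $X$. The members are disjoint, so \ref{W1} gives $|S_0|>k_i$. Thus $D^*[W_i]$ is strongly $k_i$-connected.

By Fact~\ref{fact:conn}(ii) and \ref{D1}, there are $k_i$ internally disjoint paths in $D[W_i']$ from any vertex of $W_i$ to any other. So after deleting fewer than $k_i$ vertices from $D[W_i']$, the remaining vertices of $W_i$ lie in one strong component. By \ref{W3}, every other remaining vertex has an in-neighbour and an out-neighbour in this component.
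\end{proof}

\noindent{\bf Step 5. Distributing the remaining vertices.}
It suffices to find disjoint sets $W_i''\supseteq W_i'$ with $|W_i''|\le a_i$, such that $D[W_i'']$ is strongly $k_i$-connected and all vertices outside $W_1''\cup W_2''$ are flexible. Indeed, by Fact~\ref{fact:conn}(iii), those vertices can then be distributed arbitrarily to reach the sizes $a_1$ and $a_2$. If $n\le K^4$, we take $W_i''=W_i'$. So assume $n>K^4$.

Partition $V\setminus(W_1'\cup W_2')$ into the set $\Phi$ of flexible vertices and the set $U$ of the others. Then $|U|\le7n/K^{3/2}$ and $|\Phi|\ge17\eps n$. For each $u\in U$, choose $K$ of its out-neighbours in $\Phi$, or all of them if there are fewer than $K$. Do the same for in-neighbours. This chooses at most $2K|U|\le\eps n$ vertices. Extend them to a set $\Phi_0\subseteq\Phi$ of size $\eps n$.

Each $u\in U$ has at least $\eps n/2$ in-neighbours or at least $\eps n/2$ out-neighbours in $\Phi_0$. Split $\Phi_0$ uniformly at random into $\Phi_1$ and $\Phi_2$. As $\eps n\ge n^{47/48}\ge8K$, Chernoff's bound gives a split in which each $u\in U$ has at least $K$ in-neighbours in both parts, or at least $K$ out-neighbours in both parts.

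We apply Lemma~\ref{lem:extend} to $D':=D[W_1'\cup W_2'\cup\Phi_0\cup U]$ with the sets $W_1'\cup\Phi_1$, $W_2'\cup\Phi_2$ and $U$. By Claim~\ref{cl:core} and Fact~\ref{fact:conn}(iii), $D[W_i'\cup\Phi_i]$ is strongly $k_i$-connected. Condition (i) holds by the choice of the split.

For condition (ii), let $\emptyset\ne R\subseteq U$. If some vertex of $R$ has an out-neighbour in $\Phi\setminus\Phi_0$, then it has at least $K$ out-neighbours in $\Phi_0$. Otherwise $N_{D'}^+(R)=N_D^+(R)$, which has size at least $K$ by Fact~\ref{fact:conn}(i). In both cases $|N^+_{D'}(R)|\ge K\ge k_1+k_2$, and the same argument applies to in-neighbours.

We obtain a $(k_1,k_2)$-partition $W_1'',W_2''$ of $D'$ with $|W_i''|\le|W_i'|+\eps n+|U|\le a_i$. All vertices outside $D'$ are flexible, so Lemma~\ref{lem:main} is proved.\qed

\section{Derivation of main results}

Both theorems follow by repeated bipartition. The losses form geometric series, and this is why the bounds are uniform in $t$. Put $\gamma:=11/12$. We use the following observation. If positive numbers have sum $s$ and none exceeds $2s/3$, then they can be split into two groups whose sums lie in $[s/3,2s/3]$. Indeed, take a single number that is at least $s/3$ if there is one, and otherwise add numbers until their sum first reaches $s/3$. We call such a split \emph{balanced}.

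\begin{proof}[Proof of Theorem~\ref{thm:main}]
For nonempty $I\subseteq[t]$, let $\kappa(I)$ be the least $K\in\mathbb N$ such that every strongly $K$-connected semicomplete digraph with at least $20K$ vertices has a $(k_i)_{i\in I}$-partition. Every larger $K$ has the same property, and $\kappa(\{i\})\le k_i$.

We first show that there is a constant $C_1$ such that, for every partition of $I$ into nonempty sets $I_1,I_2$ with $\kappa(I_1),\kappa(I_2)$ finite,
\begin{equation}\label{eq:rec}
\kappa(I)\le y+C_1y^\gamma,\qquad\text{where }y:=\kappa(I_1)+\kappa(I_2).
\end{equation}
Let $K:=\lfloor y+C_1y^\gamma\rfloor\le(1+C_1)y$. If $C_1$ is large, then $K\ge y+2C_0K^\gamma+1$. So every $n\ge20K$ can be written as $a_1+a_2$ with integers $a_j\ge(\kappa(I_j)+C_0K^\gamma)n/K$. Lemma~\ref{lem:main} then gives two parts, of which the $j$-th is strongly $\kappa(I_j)$-connected and has at least $20\kappa(I_j)$ vertices. Partitioning each of them proves \eqref{eq:rec}.

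Let $\eta:=(1/3)^\gamma+(2/3)^\gamma-1>0$ and $C_2:=C_1/\eta$. Choose $C$ so large that $C\ge(C_1+C_2)(2+2C)^\gamma$. Put $w_i:=k_i+Ck_i^\gamma$. We prove by induction on $|I|$ that
\begin{equation}\label{eq:ind}
\kappa(I)\le s-C_2s^\gamma,\qquad\text{where }s:=\sum_{i\in I}w_i.
\end{equation}
The case $I=[t]$ implies the theorem.

Suppose first that $w_j>2s/3$ for some $j\in I$. Then $s\le(2+2C)k_j$, so $Ck_j^\gamma\ge(C_1+C_2)s^\gamma$. If $I=\{j\}$, this already gives \eqref{eq:ind}. Otherwise take $I_1=\{j\}$ and $I_2=I\setminus\{j\}$. By induction,
\[
y\le k_j+(s-w_j)=s-Ck_j^\gamma\le s-(C_1+C_2)s^\gamma.
\]
If there is no such $j$, take a balanced split with sums $s_1,s_2$. By concavity, $s_1^\gamma+s_2^\gamma\ge(1+\eta)s^\gamma$. So induction again gives $y\le s-(C_1+C_2)s^\gamma$. In both cases \eqref{eq:rec} yields \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
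For $I\subseteq[t]$, put $s(I):=\sum_{i\in I}x_i$ and $a(I):=\sum_{i\in I}a_i=s(I)n/K$. Starting from $[t]$, split each set $I$ with $|I|\ge2$ into two children. If some $x_j$ with $j\in I$ exceeds $2s(I)/3$, split off $\{j\}$. Otherwise, take a balanced split. Every child $I'$ of $I$ with $|I'|\ge2$ then satisfies $s(I')\le2s(I)/3$. Define
\[
\lambda([t]):=0,\qquad\lambda(I'):=\lambda(I)+\frac{(C_0+1)s(I)^\gamma}{s(I')}\quad\text{for each child $I'$ of $I$},
\]
and let $K(I):=\lceil(1-\lambda(I))s(I)\rceil$.

Fix $i\in[t]$. Then $\lambda(\{i\})x_i$ is the sum of $(C_0+1)s(I)^\gamma x_i/s(I')$ over all pairs of a set $I$ and its child $I'$ with $i\in I'$. Each term is at most $(C_0+1)s(I)^\gamma$. If $s(I)>3x/2$, the split is balanced, so the term is also at most $3(C_0+1)x\,s(I)^{\gamma-1}$. The values $s(I)$ in this sum decrease geometrically. Summing the two ranges separately gives $\lambda(\{i\})x_i\le Cx^\gamma$ for an absolute constant $C$. Hence $K(\{i\})\ge k_i$. As $\lambda$ increases down the tree, it also follows that $K(I)\ge1$ for all $I$.

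We have $K([t])=K=s([t])$. All $x_i$ are at least $1$, so for each child $I'$ of $I$,
\[
K(I')\le(1-\lambda(I'))s(I')+1\le K(I)\frac{s(I')}{s(I)}-C_0s(I)^\gamma.
\]
By induction down the tree, $K(I)\le s(I)$, and thus $a(I)\ge20K(I)$, for all $I$. The same inequality then gives
\[
a(I')\ge\big(K(I')+C_0K(I)^\gamma\big)\frac{a(I)}{K(I)}.
\]
So Lemma~\ref{lem:main} splits any strongly $K(I)$-connected semicomplete digraph with $a(I)$ vertices into two parts, one for each child $I'$, that are strongly $K(I')$-connected and have $a(I')$ vertices. Applying this from the root to the leaves gives the required partition.
\end{proof}

\end{document}
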